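\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fW}{{}^{f}W}
\newcommand{\uN}{\underline{N}}
\newcommand{\pN}{{}^{p}\underline{N}}
\newcommand{\uH}{\underline{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cmin}{\mathbf{c}_{\rm min}}
\newcommand{\csh}{\mathbf{c}_{\rm sh}}
\newcommand{\Omin}{O_{\rm min}}
\newcommand{\Osh}{O_{\rm sh}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
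\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Andersen's conjecture for $Sp_4$ and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the simply connected group of type $B_2$ or $G_2$ in characteristic $p\ge h$, where $h$ is the Coxeter number. We first study the exotic sheaves attached to the alcoves along the walls of the dominant chamber. We describe them by explicit vector bundles on the minimal nilpotent orbits of $Sp_4$, $SL_4$, $G_2$ and $Spin_7$.

We then use the cohomology of these bundles to show that every indecomposable tilting module for $G$ with highest weight in the lowest $p^2$-alcove has the character of the corresponding quantum tilting module. Type $A_2$ being known, this proves Andersen's conjecture in rank two. Counterexamples in rank three were recently announced by Speyer and Williamson.
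\end{abstract}

\section{Introduction}

This paper determines the characters of the indecomposable tilting modules in the lowest $p^2$-alcove for the groups of type $B_2$ and $G_2$. The answer is the one that Andersen predicted in the nineties. The proof combines the modern theory of exotic sheaves with two classical tools, Bott's theorem and the geometry of \emph{minimal nilpotent orbits}.

\medskip
Let $G$ be a simply connected simple group in characteristic $p\ge h$. Each dominant weight $\lambda$ gives an indecomposable tilting module $T(\lambda)$ for $G$, and another one $T_q(\lambda)$ for the quantum group at a complex $p$-th root of unity. Soergel expressed the character of $T_q(\lambda)$ by antispherical Kazhdan-Lusztig polynomials, see \cite{So1} and \cite{So2}. With $\alpha_0^\vee$ denoting the highest coroot, Andersen conjectured in \cite{An} that
\begin{equation}\label{conj}
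\ch T(\lambda)=\ch T_q(\lambda)\qquad\text{whenever }\la\lambda+\rho,\alpha_0^\vee\ra<p^2 .
\end{equation}
By \cite{AMRW}, the left hand side is given by the $p$-canonical basis. Any fixed element of this basis is a Kazhdan-Lusztig element for large $p$. But the number of alcoves in \eqref{conj} grows with $p$, and so this does not settle the conjecture even for large primes.

\medskip
For $SL_2$ the conjecture follows from Donkin's tensor product formula in \cite{Do}, and for $SL_3$ it is also known, see \cite{Je} and \cite{Pa}. In the other direction, Speyer and Williamson have announced counterexamples, the simplest of them for $SL_4$, as reported in \cite[\S6]{EH}. For $B_2$ and $G_2$, Donkin's formula handles the weights away from the walls of the dominant chamber. Along the walls, tilting modules of the subregular cell were studied by Rasmussen in \cite{Ra}, support varieties were studied in \cite{AHR}, and there are computer calculations for individual primes, see \cite{LJe}. To our knowledge the conjecture has remained open in both types. In our final Theorem \ref{main} we prove \eqref{conj} for $B_2$ and all $p\ge5$, and for $G_2$ and all $p\ge7$.

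\medskip
In each of the two types, the alcoves along the walls form two infinite Kazhdan-Lusztig cells, up to a finite set. Each cell corresponds to a nilpotent orbit $O$. Following Bezrukavnikov and Mirkovi\'c in \cite{BM}, we view the exotic sheaves of the cell as modules over a sheaf of algebras on the nilpotent cone, supported on $\overline O$. Over $O$ itself, a rank one theory appears inside the rank two theory. Moving one period along the wall acts as tensoring with a two-dimensional representation of the centralizer. For three of the four cells this is the Temperley-Lieb recursion
\begin{equation}
V_1\otimes V_m\cong V_{m+1}\oplus V_{m-1}
\end{equation}
for $SL_2$, which is valid for $m\le p-2$. Our Theorems \ref{characters} and \ref{fibres} make this precise.

\medskip
It remains to control the boundary of $O$. One of the two orbits is the minimal orbit of $G$. The other one is \emph{shared}, in the sense of Levasseur-Smith \cite{LS} and Brylinski-Kostant \cite{BK}, with the minimal orbit of $SL_4$ or $Spin_7$. Our modules turn out to extend to vector bundles that are equivariant for this larger group. A smallest counterexample to \eqref{conj} would give these bundles cohomology in one particular degree, and Theorem \ref{vanishing} says that there is none.

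\medskip
The paper is laid out as follows. In section \ref{basic} we set up the notation, describe the cells and treat the alcoves that are covered by known results. In section \ref{ncs} we recall what we need about exotic sheaves and construct the sheaf of algebras. Section \ref{minimal} contains the vanishing theorem on minimal orbits, and section \ref{open} the description of our modules over $O$. In section \ref{final} we treat the boundary of $O$ and prove the conjecture.

\section{Basic notions}\label{basic}

From now on $G$ is simply connected of type $B_2$ or $G_2$, over an algebraically closed field $\kk$ of characteristic $p\ge5$ or $p\ge7$, respectively. Let $W_f$ be the Weyl group and $W$ the extended affine Weyl group. The simple reflections are $s_0,s_1,s_2$, where $s_1$ belongs to the short simple root $\alpha_1$ and $s_2$ to the long simple root $\alpha_2$. We write products as words, so that $021=s_0s_2s_1$. In type $B_2$ there is an element $\omega\ne e$ of length zero, which interchanges $s_0$ and $s_1$. Right multiplication by $\omega$ is a symmetry of everything below, and so we usually list only the elements of the Coxeter group.

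Let $\fW$ be the set of minimal representatives for $W_f\backslash W$, and let $\des(w)$ be the right descent set of $w$. We use the conventions of \cite{So1} for the antispherical module, with standard basis $N_w$ and Kazhdan-Lusztig basis $\uN_w$ for $w\in\fW$. With $\mu$ the symmetrized Kazhdan-Lusztig $\mu$-function, we have
\begin{equation}\label{mult}
\uN_w\uH_s=\sum_{z\in\fW,\ s\in\des(z)}\mu(z,w)\uN_z\qquad\text{for }s\notin\des(w).
\end{equation}
Recall from \cite{KL} that if $z<w$, $\mu(z,w)\neq0$ and $t\in\des(w)\setminus\des(z)$, then $z=wt$ and $\mu(z,w)=1$.

The $p$-canonical basis has the form
\begin{equation}\label{pcan}
\pN_w=\uN_w+\sum_{z<w}a_z\uN_z ,
\end{equation}
where the $a_z\in\mathbb N[v^{\pm1}]$ are bar invariant and $a_z=0$ unless $\des(z)\supseteq\des(w)$. Its structure constants are non-negative, see \cite{JW}. At $v=1$, the coefficients of $\pN_w$ and $\uN_w$ in the standard basis are the Weyl multiplicities of $T(w\cdot0)$ and $T_q(w\cdot 0)$, by \cite{AMRW} and \cite{So2}.

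\begin{definition}
An element $w\in\fW$ is \emph{good} if $\pN_w=\uN_w$. We let $\Lambda\subseteq\fW$ be the set of $w$ such that $\la w\cdot0+\rho,\alpha_0^\vee\ra<p^2$.
\end{definition}

The set $\Lambda$ is closed under going down in the Bruhat order, and our aim is to show that all its elements are good. If $w=w's>w'$ with $w'$ good, then \eqref{mult} and positivity show that the $a_z$ in \eqref{pcan} are integers with
\begin{equation}\label{abound}
0\le a_z\le\mu(z,w').
\end{equation}

\medskip
The set $\fW$ is a union of right cells, one for each nilpotent orbit. In rank two they are totally ordered, and they were determined in \cite[\S11]{Lu}. The highest cell is $\{e\}$ and the lowest is $t_\rho\fW$. In type $G_2$ the subregular cell is the finite set
\begin{equation}\label{finite}
\{0,\ 01,\ 012,\ 0121,\ 01212,\ 012121,\ 01210,\ 0121210\}.
\end{equation}
In both types there are two further cells, which we call the \emph{wall cells}. The lower one $\cmin$ belongs to the minimal orbit $\Omin$. The higher one $\csh$ belongs to the orbit $\Osh$ of a short root vector. Three of the four wall cells consist of the elements $w_{0,m}$ and $w_{i,m}=w_{0,m}u_i$ for $m\ge0$, where
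\[
\begin{array}{l|l|l}
 & w_{0,m} & u_1,u_2,\ldots\\ \hline
G_2,\ \csh & 012120\,(12120)^m & 1,\ 12,\ 121,\ 1212,\ 1210\\
G_2,\ \cmin & 01212010\,(210)^m & 2,\ 21,\ 212,\ 2121,\ 21210\\
B_2,\ \cmin & 0201\,(201)^m & 2,\ 20,\ 21
\end{array}
\]
In type $B_2$, the cell $\csh$ consists of $020$ and the prefixes $z_k$ of length $k\ge1$ of the word $0212\,0212\cdots$.

All these words are reduced. We have $\des(w_{0,m})=\{s_0,s_2\}$ in the first line of the table, $\des(w_{0,m})=\{s_0,s_1\}$ in the other two lines, and $\des(w_{1,m})=\{s_0,s_2\}$ in the second line. Every other listed word has its last letter as its only descent. By the condition on descents in \eqref{pcan}, the shortest element of each wall cell is good. For any other element $w$ of a wall cell we write $w=w's$, where $s$ is the last letter of the listed word. Then $w'$ lies in the same cell.

\begin{lemma}\label{edges}
Let $w=w's$ be as above. Apart from $w$, the elements $z$ of the cell of $w$ that occur in $\uN_{w'}\uH_s$ are the following ones, each with coefficient $1$.
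\begin{description}
\item[a)] The elements $z=w't<w'$, with $t$ a simple reflection, such that $s\in\des(z)$.
\item[b)] The element $z=w_{0,m-1}$, if $w=w_{0,m+1}$ and $m\ge1$.
\end{description}
\end{lemma}

\begin{proof}
If $z$ occurs and is not as in {\bf a)}, then $\des(z)\supseteq\des(w')\cup\{s\}$. By the list of descents this forces $z=w_{0,m'}$ and $w'=w_{i,m}$ with $i\in\{2,4\}$. For fixed $m$, the elements $w_{0,m},\ldots,w_{4,m}$ form a string for $\{s_1,s_2\}$ in type $G_2$, and $w_{0,m},w_{1,m},w_{2,m}$ form a string for $\{s_0,s_2\}$ in type $B_2$. Passing to minimal coset representatives, we see that no element of a later string lies below an element of an earlier one. Hence $m'\le m$, and $m'=m$ is excluded by parity.

The string relations of \cite[\S10.4]{Lu} say that the matrix with entries $\mu(w_{a,m'},w_{b,m})$ for $a\equiv b \bmod 2$, and zero otherwise, commutes with the adjacency matrix of a path. It is therefore symmetric, and so $\mu(z,w')=\mu(w_{i,m'},w_{0,m})$. Since $s\in\des(w_{0,m})\setminus\des(w_{i,m'})$, this number is $1$ if $w_{0,m}=w_{i,m'}s$ and $0$ otherwise. This gives {\bf b)}.
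\end{proof}

\begin{lemma}\label{range}
Suppose that $w_{i,m}\in\Lambda$. In type $B_2$ we have $m\le p-3$. In type $G_2$ we have $m\le p-4$, and even $m\le p-5$ if $i\ge4$ or if the cell is $\csh$. If $z_k\in\Lambda$ then $k\le3(p-1)$. In type $G_2$, all elements of $\fW$ of length at most $13$ lie in $\Lambda$.
\end{lemma}

\begin{proof}
With $\xi=(w\cdot0+\rho)/p$ we have $\ell(w)=\sum_{\alpha>0}\lfloor\la\xi,\alpha^\vee\ra\rfloor$. Let $w\in\Lambda$. In type $B_2$, two of the four positive coroots add up to $\alpha_0^\vee$, and so $\ell(w)\le3(p-1)$. In type $G_2$, the positive coroots are $\alpha_0^\vee$, two pairs with sum $\alpha_0^\vee$, and $\alpha_2^\vee$. Hence $\ell(w)\le3(p-1)+\lfloor b\rfloor$, where $b=\la\xi,\alpha_2^\vee\ra<p/3$. The cell $\cmin$ lies in the strip $b<1$. The bounds follow by comparing with the lengths of the listed words. For the last statement, use that $\ell(w)>3\la\xi,\alpha_0^\vee\ra-6$ for all $w\in\fW$ in type $G_2$.
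\end{proof}

We call $y\in\fW$ \emph{restricted} if $y\cdot0$ is a restricted weight. The next Lemma collects consequences of known results.

\begin{lemma}\label{known}
If $y$ is restricted, then $t_\rho y$ is good, and the $p$-canonical and Kazhdan-Lusztig elements indexed by $y$ agree in the spherical module. Every element of $\Lambda$ outside the wall cells is good.
\end{lemma}

\begin{proof}
For our groups and primes, Lusztig's character formula holds for all restricted weights, and Donkin's tilting module conjecture holds, see \cite[II.8.22]{Ja} and \cite{BNPS}. By the latter, $T(t_\rho y\cdot0)$ is an indecomposable projective $G_1T$-module. By the former and Brauer-Humphreys reciprocity, it has the same character as its quantum analogue. Hence $t_\rho y$ is good. By \cite{RW} there is an embedding of the spherical module in the antispherical module which, for both bases, maps the element indexed by $y$ to the element indexed by $t_\rho y$. This proves the first statement.

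An element of the lowest cell has the form $t_\lambda t_\rho y$ with $\lambda$ dominant and $y$ restricted. If it lies in $\Lambda$, then $\lambda$ is in the lowest alcove and $T(\lambda)$ is a Weyl module. So it is good, by Donkin's tensor product formula and its quantum analogue.

Finally consider \eqref{finite}. The $p$-canonical basis of $W_f$ is the Kazhdan-Lusztig basis for $p\ge5$, see \cite{JW}. By \eqref{mult} we have $\uN_0\uH_u=\uN_{0u}$ for $u=1,12,\ldots,12121$, and also $\uN_{0121}\uH_{s_0}=\uN_{01210}$ and $\uN_{012121}\uH_{s_0}=\uN_{0121210}$. By positivity all these elements are good.
\end{proof}

\section{The noncommutative Springer resolution}\label{ncs}

Let $\cN$ be the nilpotent cone, of dimension $2n$, and let $\pi:\widetilde\cN\to\cN$ be the Springer resolution. We let $\Gm$ act so that linear functions have degree $2$, and set $D=D^b{\rm Coh}^{G\times\Gm}(\widetilde\cN)$. The functor $\la1\ra$ raises degrees by one, and $\{1\}=\la1\ra[1]$. Functors between derived categories are derived, and supports are taken in $\cN$. Everything in this section also holds over $\CC$, where all elements are good. We use the following facts.

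\begin{description}
\item[(E1)] The heart of the exotic t-structure on $D$ is a graded highest weight category. Its standard, costandard and simple objects are $\Delta_w$, $\nabla_w$ and $L_w$, for $w\in\fW$. The Grothendieck group is the antispherical module, with $[\Delta_w]=N_w$ and $v$ acting as $\{1\}$. The affine braid group acts by functors that are linear over $\cN$. The generators $J_s$ are left t-exact and their inverses are right t-exact. One obtains $\nabla_w$ from $\cO$ by applying the $J_s$ along a reduced word, and $\Delta_w$ by applying the $J_s^{-1}$. See \cite{MR1}.

\item[(E2)] There are indecomposable \emph{parity objects} $P_w\in D$, with $[P_w]=\pN_w$. A parity object is an iterated extension of objects $\Delta_z\{j\}$, and also of objects $\nabla_z\{j\}$. For parity objects $P,P'$ we have $\Hom(P,P'\la j\ra[i])=0$ unless $i=j$, and for $i=j$ the dimension is obtained by pairing the multiplicities in these filtrations. There are self-adjoint functors $\Theta_s$, linear over $\cN$, that preserve parity objects, act on classes as $\uH_s$, and fit into triangles $M\la1\ra\to J_s^{-1}M\to\Theta_sM$. See \cite[\S\S2--3]{AHR}, and \cite{AMRW} together with \cite{MR2} for the classes.

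\item[(E3)] The functor $\pi_*$ is t-exact for the perverse coherent t-structure on $\cN$. On Grothendieck groups it carries the bar involution to $R\cH om(-,\cO_\cN)$. (Here we use that $-1\in W_f$.) Over $\CC$, the object $\pi_*L_w$ is simple or zero, and the support of $L_w$ is the closure of the orbit attached to the cell of $w$. See \cite{Ac}, \cite{B1} and \cite{B2}.

\item[(E4)] For every tilting exotic sheaf $E$ there is a tilting exotic sheaf $\Xi_sE$ and a triangle $J_s^{-1}E\to\Xi_sE\to E\la-1\ra$. The indecomposable tilting objects $E_y$, for $y\in\fW$, arise as summands by applying the $\Xi_s$ along a reduced word. Their classes and the decompositions of the $\Xi_sE_y$ are given by the $p$-canonical basis of the spherical module. Tilting exotic sheaves have no higher extensions on $\widetilde\cN$, and they stay tilting when tensored with a tilting $G$-module. See \cite[\S4]{MR1} and \cite{MR2}.
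\end{description}

By (E2), a parity object whose class is a sum of elements $\uN_z$ is an exotic sheaf. If $w$ is good, then $P_w=L_w$.

\medskip
Let $X$ and $Y$ be the fundamental representations of $G$. They have dimensions $4$ and $5$ in type $B_2$, and $7$ and $14$ in type $G_2$. They are simple, tilting and self-dual. We number the restricted elements as in Table \ref{Xi}. In type $B_2$ there are four more restricted elements $y'=y\omega$. Their lines are obtained by interchanging $s_0$ with $s_1$ and primed with unprimed indices.

\begin{table}[ht]
\[
\begin{array}{c|r|l|l|l|l}
 & y & \text{word} & \Xi_0E_y & \Xi_1E_y & \Xi_2E_y\\ \hline
B_2&1&e&E_2&&\\
&2&0&&&E_1+E_3\\
&3&02&XE_{1'}+E_2&E_2+E_4&\\
&4&021&XE_{2'}&&YE_1+E_3\\ \hline
G_2&1&e&E_2&&\\
&2&0&&E_1+E_3&\\
&3&01&&&E_2+E_4\\
&4&012&&E_3+E_5&\\
&5&0121&E_4+E_7&&E_4+E_6\\
&6&01212&E_8&XE_1+E_5&\\
&7&01210&&&E_8\\
&8&012120&&E_7+E_9&\\
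&9&0121201&(1+X)E_3+E_8&&XE_1+E_8+E_{10}\\
&10&01212012&E_2+(1+X)E_4&E_9+E_{11}&\\
&11&012120121&E_3+E_{12}&&(1+Y)E_1+E_{10}\\
&12&0121201210&&XE_7+E_{11}&(1+Y)E_2+XE_4
\end{array}
\]
\caption{A blank entry stands for $E_y\la1\ra\oplus E_y\la-1\ra$.}\label{Xi}
\end{table}

\begin{lemma}
For restricted $y$, the objects $\Xi_sE_y$ decompose as in Table \ref{Xi}.
\end{lemma}

\begin{proof}
Over $\CC$, the table is the result of the Kazhdan-Lusztig algorithm in the spherical module up to length $11$. Here one uses that $E_{t_\lambda y}$ is the tensor product of $E_y$ with the simple module of highest weight $\lambda$. (As a check, each entry has twice the rank of $E_y$. The ranks are $1,2,3,4$ in type $B_2$ and $1,2,3,4,5,6,6,12,18,17,16,29$ in type $G_2$.) By Lemma \ref{known}, the class of $E_y$ is the same over $\kk$ as over $\CC$. So over $\kk$ the two sides of each decomposition are tilting objects with the same class, and hence are isomorphic.
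\end{proof}

From now on $y$ always denotes a restricted element. Set $E=\bigoplus_yE_y$ and
\[
e_y(M)=\pi_*R\cH om(E_y,M),\qquad e=\bigoplus_ye_y,\qquad A=e(E).
\]
Thus $e_1=\pi_*$. By (E4), $A$ is a coherent sheaf of algebras on $\cN$. It is a version of the noncommutative Springer resolution of \cite{BM}, and over $\CC$ the next Lemma is contained in \cite[\S6.2]{BM}. Recall from \cite{AB} that a complex $\cF$ on $\cN$ is perverse if each $\cH^i(\cF)$ is supported in codimension at least $2i$, and if its local cohomology along each orbit of codimension $2c$ vanishes in degrees less than $c$.

\begin{lemma}\label{equiv}
The functor $e$ identifies $D$ with the bounded derived category of equivariant coherent $A$-modules. An object $M$ is exotic if and only if $e(M)$ is perverse.
\end{lemma}

\begin{proof}
By Table \ref{Xi} and (E4), every tilting exotic sheaf is a summand of a sum of objects $V\otimes E_y\la j\ra$, with $V$ a $G$-module. Hence $E$ is a tilting generator on $\widetilde\cN$, which gives the equivalence. By (E1) and (E3), the functor $\pi_*R\cH om(\Delta_w,-)$ is left t-exact and $\pi_*R\cH om(\nabla_w,-)$ is right t-exact. Since $E$ has both a standard and a costandard filtration, $e$ is t-exact. As $e$ kills no nonzero object, the second statement follows.
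\end{proof}

In particular, exotic sheaves can be restricted to invariant open subsets of $\cN$, and the restriction of a simple object is simple or zero, as in \cite{AB}.

\begin{lemma}\label{head}
Let $O_1$ be an orbit of codimension $2c_1$, and let $K$ be an exotic sheaf that has no nonzero quotient supported on $\overline{O_1}$. Then $\cH^{c_1}(eK)$ vanishes on $O_1$.
\end{lemma}

\begin{proof}
Both truncations $\tau^{<c_1}eK$ and $\tau^{\ge c_1}eK$ are complexes of $A$-modules in perverse degrees at most $0$. Hence ${}^p\cH^0(\tau^{\ge c_1}eK)$ is a quotient of $eK$. It is supported on $\overline{O_1}$, and so it is zero. Thus $\tau^{\ge c_1}eK$ lies in negative perverse degrees, which implies the claim.
\end{proof}

Consider the Hilbert series $\sum_{i,j}(-1)^i\dim H^i(\cN,e_yM)_j\,q^j$. It depends only on the class of $M$, and not on the field, because the $\Delta_w$ are defined over $\mathbb Z$ and $[E_y]$ does not depend on the field. Suppose that $M$ is exotic with support $\overline O$. Then $e_yM$ is concentrated in one cohomological degree over $O$. So $\dim O$ is the largest order of a pole of these series at $q=1$, and this determines $O$. The leading coefficient is, up to sign, the generic length of $e_yM$ times the degree of $\overline O$.

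\begin{lemma}\label{support}
Let $w$ lie in the cell of the orbit $O$. Then $P_w$ is supported on $\overline O$, and its support equals $\overline O$ if $w$ is good. Moreover, $\uN_w$ is a linear combination of classes of objects supported on $\overline O$.
\end{lemma}

\begin{proof}
For good $w$ we compare Hilbert series with those over $\CC$ and use (E3). In general, let $w_{\cc}$ be the shortest element of the cell, which is good. By the description of the cells, $P_w$ is a summand of an object obtained from $P_{w_{\cc}}$ by applying functors $\Theta_s$. So it is supported on $\overline O$. It also follows that $\pN_w$ only involves $\uN_z$ with $z$ in the cell of $w$ or a lower cell. Inverting \eqref{pcan} gives the last statement.
\end{proof}

\medskip
Now fix an orbit $O$ of codimension $2c$ and a point $x\in O$. Let $R$ be the reductive part of the centralizer $G_x$. An associated cocharacter of $x$ identifies equivariant vector bundles on $O$ with graded $G_x$-modules. The unipotent radical raises degrees, and $x$ itself raises them by $2$.

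Let $M$ be an exotic sheaf supported on $\overline O$. Near $O$ we have $e_yM=\cF\{-c\}$ for a sheaf $\cF$, which is filtered by vector bundles on $O$. We define $\ch_y(M)$ as the sum of the graded $R$-characters of their fibres at $x$, with the variable $q$ recording the degree. If $M$ is simple, then $\cF$ is itself a vector bundle on $O$. In that case its fibre is denoted $M_y$, and $\bigoplus_yM_y$ is zero or a simple equivariant module over the fibre $A_x$ of $A$. By Lemma \ref{support}, $\ch_y(\uN_z)$ is defined for $z$ in the cell of $O$, and it is zero for $z$ in lower cells.

By (E2) and (E4), $\Theta_sE_y$ is built from $E_y\la1\ra$, $\Xi_sE_y$ and $E_y\la-1\ra$, placed in cohomological degrees $-1,0,1$. Write a non-blank entry of Table \ref{Xi} as $\Xi_sE_y=\bigoplus_r m_r\otimes E_r$. Since $\Theta_s$ is self-adjoint, we get
\begin{equation}\label{chrule}
\ch_y(\Theta_sM)=\sum_r m_r\ch_r(M)-[2]\ch_y(M),
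\end{equation}
where $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. For a blank entry we get $\ch_y(\Theta_sM)=0$. Suppose moreover that $M$ is simple and $\Theta_sM$ is exotic. Then, for a non-blank entry, $(\Theta_sM)_y$ is defined and is the middle cohomology of a complex
\begin{equation}\label{monad}
M_y\la1\ra\hookrightarrow\bigoplus_rm_r\otimes M_r\twoheadrightarrow M_y\la-1\ra
\end{equation}
of graded $G_x$-modules.

\section{The minimal orbits}\label{minimal}

Let $O$ be $\Omin$ or $\Osh$, of dimension $2d$, so that $c+d=n$. We attach a group $G'\supseteq G$ to $O$. For $\Omin$ we take $G'=G$. For $\Osh$ we take $G'=SL_4$ in type $B_2$ and $G'=Spin_7$ in type $G_2$. Let $O'$ be the minimal nilpotent orbit of $G'$. It has dimension $2d$ as well. Let $\varphi:O'\to\fg$ be the restriction of the $G$-equivariant projection $\fg'\to\fg$.

For $O=\Osh$, the map $\varphi$ is finite onto $\overline O\setminus\{0\}$. Over $O$ it is a covering, of degree $2$ in type $B_2$ and degree $1$ in type $G_2$. The rest of $O'$ is $\Omin\subseteq\fg\subseteq\fg'$, which has codimension $2$. These facts are from \cite{LS} and \cite{BK}, and they can be checked as follows in our characteristics. The complement of $\fg$ in $\fg'$ contains no element of $O'$, because a skew form has even rank, and the cross product with a nonzero vector of $X$ has rank at least $4$. Hence $\varphi$ is finite. A short root vector $x$ of $\fg$ is, up to a scalar, a sum $x'+x''$ of root vectors of $\fg'$ for two orthogonal roots, with $x'\in O'$ and $\varphi(x')=x$. By finiteness, $\varphi^{-1}(O)$ is a single orbit and $G_x^\circ$ fixes $x'$. In type $G_2$ the group $G_x$ is connected, and in type $B_2$ its second component interchanges $x'$ and $x''$. Finally, a point over a long root vector is by finiteness a weight vector of the same weight, and so it is that vector.

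\medskip
Let $\theta$ be the highest root of $G'$, and take $x'$ of weight $-\theta$. The stabilizer of the line $\kk x'$ is a parabolic subgroup $P'$, with Levi factor $L'$ and Lie algebra $\fp=\fl\oplus\fn$. Here $\fn=\fn_1\oplus\kk x'$ is a Heisenberg algebra. Let $h_\theta\in\fl$ be the coroot of $\theta$, and let $R'\subseteq L'$ be the kernel of $\theta$. Equivariant bundles on $O'$ are the same as graded $G'_{x'}$-modules. We say that a bundle is \emph{pure} if this module is concentrated in degree $0$. The only other bundle that we need is the shifted tangent bundle
\begin{equation}
\Omega=[\fg',x']\la-1\ra=\kk h_\theta\oplus\fn_1\oplus\kk x',\qquad\text{in degrees }-1,0,1 .
\end{equation}
We now list the four cases, together with the fibres at $x$ of the direct images under $\varphi$.

\begin{itemize}
\item $G'=G$. Then $R=R'=SL(U)$ with $\dim U=2$, apart from the centre of $Sp_4$, which we suppress. Set $V_m=S^mU$. In type $B_2$ the graded characters of $X$ and $Y$ are $U+[2]$ and $1+[2]U$. In type $G_2$ they are $[2]U+V_2$ and $[3]+[2]V_3+V_2$, and $\Omega$ has character $[2]+V_3$.

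\item $G'=Spin_7$. Then $R'=SL(U)\times SL(\Sigma)$, where $U\subseteq X$ is the image of $x'$ and $U^\perp/U=S^2\Sigma$. Again set $V_m=S^mU$. We have $R=SL(U)$, whereas $x''$ lies in $\mathfrak{sl}(\Sigma)$. So at $x$ the pure bundle $\Sigma$ has character $[2]$, and $x$ acts on it non-trivially. The characters of $X$, $Y$ and $\Omega$ are $[3]+[2]U$, $[3]+[4]U+V_2$ and $[2]+[3]U$.

\item $G'=SL_4$. Then $R'$ consists of the matrices ${\rm diag}(t,g,t)$ with $g\in GL(\Sigma)$ and $\dim\Sigma=2$. We have $R=O_2$, with identity component $\{{\rm diag}(t,t^{-1},t^{-1},t)\}$. Let $\delta$ be the sign character of $O_2$, and let $\chi_m$ be induced from $t^m$, so that $\chi_0=1+\delta$ and $\chi_{-m}=\chi_m$. The pure bundle $t^m$ gives $\chi_m$. The pure bundle $t^{m+1}\Sigma$ gives a module, denoted $\chi_m\Sigma$, of character $[2]\chi_m$, on which $x$ maps degree $-1$ isomorphically to degree $1$. The characters of $X$ and $Y$ are $[2]\chi_1$ and $\chi_2+[3]\delta$.
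\end{itemize}

\begin{theorem}\label{vanishing}
The part of degree $-d$ of $H^*(O',\cF)$ is zero for each of the following bundles $\cF$.
\begin{description}
\item[a)] The pure bundles $V_k$ and $V_k\otimes S^l\Sigma$ with $k,l\le p-1$, and for $SL_4$ the pure bundles $t^m$ and $t^{m+1}\Sigma$ with $0\le m\le2p-2$.
\item[b)] The bundles $V_m\otimes\Omega$ with $m\le p-5$, for $G'=G_2$ or $Spin_7$.
\end{description}
\end{theorem}

\begin{proof}
We use the $\Gm$-bundle $O'\to G'/P'$, and write $H^*(F)$ for the cohomology of the bundle on $G'/P'$ given by a $P'$-module $F$. Consider a simple pure bundle as in {\bf a)}. The degree $j$ part of its cohomology is either zero or the cohomology of a line bundle on the flag variety of $G'$. The weight $\lambda$ of this line bundle extends the highest weight for $R'$ and satisfies $\la\lambda,\theta^\vee\ra=j$. Bott's theorem is valid for $\lambda$ as soon as $|\la\lambda+\rho',\alpha^\vee\ra|\le p$ for all roots $\alpha$, see \cite[II.5.5]{Ja}.

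Since $\la\rho',\theta^\vee\ra=d$, the weight $\eta=\lambda+\rho'$ is orthogonal to $\theta$ when $j=-d$. Its pairings with coroots are at most $k+1$ for $V_k$, at most $\max(k,l)+1$ for $V_k\otimes S^l\Sigma$, and at most $\max(2,m/2+1)$ for $SL_4$. So Bott's theorem proves {\bf a)}.

\medskip
For {\bf b)}, let $\eta$ be the weight just associated with $V_m$, and set $\nu=\eta+\theta/2$. If $\nu$ is not integral, there is nothing in degree $-d$. Otherwise let $F$ be the simple $L'$-module of highest weight $\nu-\rho'$. We must show that $H^*(F\otimes(\kk h_\theta\oplus\fn))=0$. By {\bf a)}, the piece $F\otimes\fn_1$ has no cohomology. The other two pieces $F\otimes h_\theta$ and $F\otimes x'$ have shifted highest weights $\nu$ and $\nu-\theta=s_\theta\nu$. The pairings of $\nu$ with coroots are at most $m+2$. Hence Bott's theorem applies to $\nu$ and to $\nu+\alpha$ for every root $\alpha$.

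If $\nu$ is singular we are done, so assume that it is regular. Put $a=m+1$. For $G_2$, the pairings of $\nu$ with the positive coroots are $1$, $a$, $(1\pm a)/2$ and $(3\pm a)/2$. For $Spin_7$ we have $\nu=\frac12(1+a,1-a,1)$ in the usual coordinates. In both cases we find that $m\ge3$, that $\nu$ has $d-1$ negative pairings, and that $s_\theta\nu$ has $d$ of them. So there is a simple $G'$-module $M$ with
\[
H^{d-1}(F)=M=H^d(F\otimes\fn),
\]
and $F$ and $F\otimes\fn$ have no other cohomology. Consider the connecting map
\[
\partial:H^{d-1}(F\otimes\fl)\longrightarrow H^d(F\otimes\fn)
\]
of the sequence $0\to\fn\to\fp\to\fl\to0$. We must show that it is nonzero on $H^{d-1}(F\otimes h_\theta)$.

Let $\alpha$ be a root. If $\nu+\alpha$ is conjugate to $\nu$, then comparing lengths gives $\nu+\alpha=s_\alpha\nu$, and the cohomology for this weight lies in a degree of the parity of $d$. So the shifted weight $\nu+\alpha$ never contributes $M$ to $H^{d-1}$. In particular, $M$ is not a composition factor of $H^{d-1}(F\otimes\fg'/\fp)$. This group maps onto $H^d(F\otimes\fp)$, because $H^d(F\otimes\fg')=H^d(F)\otimes\fg'=0$. Hence $M$ does not embed in $H^d(F\otimes\fp)$, and so $\partial\neq0$. By the same observation, $\partial$ is nonzero already on the $F$-isotypic part of $F\otimes\fl$.

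The space $\Hom_{L'}(F,F\otimes\fl)$ has dimension two. It is spanned by the inclusion $\iota$ of $F\otimes h_\theta$ and the coaction $\kappa:F\to F\otimes\fl^*\cong F\otimes\fl$. We claim that $\partial\circ H^{d-1}(\kappa)=0$. This is the familiar fact that the Atiyah class of a bundle acts as zero on its cohomology. Indeed, view a local section of the bundle of $F$ as an equivariant function on an open subset of $G'$. Its derivative along the left invariant vector fields is a section of the bundle of $F\otimes(\fg'/\fn)^*\cong F\otimes\fp$. Up to sign, this is a lift of $\kappa$ as a map of sheaves of vector spaces, which proves the claim. We conclude that $\partial\circ H^{d-1}(\iota)\ne0$, as required.
\end{proof}

\section{The open orbit}\label{open}

In this section $\cc$ is a wall cell and $O$ is its orbit. The rows of Tables \ref{G2} and \ref{B2} are indexed by elements of $\cc$, and the columns by the restricted elements $y$. We read the entries first as graded characters, and later as graded $G_x$-modules. Blank entries are zero.

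\begin{table}[ht]
\[
\begin{array}{cc|cccccccccccc}
&&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\cmin&w_{0,0}&&&&&&1&&&&U&&\\
&w_{1,0}&&&&&1&&&&U&&U&\\
&w_{2,0}&&&&1&&&&U&&U&&U\\
&w_{3,0}&&&1&&&&U&&U&&&V_2\\
&w_{4,0}&&1&&&&&&U&&&&\Omega\\
&w_{5,0}&1&&&&&U&&&U&1&\Omega&\\ \hline
\csh&w_{0,0}&&&&&1&&&&\Sigma&&U&\\
&w_{1,0}&&&&1&&1&&\Sigma&&U+\Sigma&&U\\
&w_{2,0}&&&1&&1&&\Sigma&&U+\Sigma&&\Sigma&S^2\Sigma\\
&w_{3,0}&&1&&1&&&&U+\Sigma&&\Sigma&&\Omega\\
&w_{4,0}&&&1&&&&U&&\Sigma&&&V_2\\
&w_{5,0}&1&&&&1&U+\Sigma&&&U+\Sigma&1+U\Sigma&\Omega&
\end{array}
\]
\caption{Type $G_2$. The row of $w_{i,m}$ is $V_m$ times the row of $w_{i,0}$.}\label{G2}
\end{table}

\begin{table}[ht]
\[
\begin{array}{cl|cccc|cccc}
&&1&2&3&4&1'&2'&3'&4'\\ \hline
\cmin&w_{0,0}&&&1&&&&1&\\
&w_{1,0}&&1&&1&&1&&1\\
&w_{2,0}&1&&&U&&&1&\\
&w_{3,0}&&&1&&1&&&U\\ \hline
\csh&z_1&1&&\delta&[2]\delta&&&\chi_1&\\
&020&\delta&&1&[2]&&&\chi_1&\\
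&z_{2m+1},\ m\ge1&\chi_m&&\chi_m&\chi_m\Sigma&&&\chi_{m+1}+\chi_{m-1}&\\
&z_{2m+2},\ m\ge0&&\chi_m&&\chi_{m+2}&&\chi_{m+1}&&\chi_{m-1}
\end{array}
\]
\caption{Type $B_2$. The row of $w_{i,m}$ is $V_m$ times the row of $w_{i,0}$. In the last two rows, the primed and unprimed columns are interchanged when $m$ is odd.}\label{B2}
\end{table}

\begin{theorem}\label{characters}
For every $w\in\cc$, the characters $\ch_y(\uN_w)$ are given by Tables \ref{G2} and \ref{B2}, except that the rows of $z_1$ and $020$ may have to be interchanged.
\end{theorem}

\begin{proof}
Lemma \ref{edges} and \eqref{chrule} determine all the rows from the row of the shortest element, and one checks directly that the tables obey this recursion. For example, in type $G_2$ and for $\cmin$ we have $\uN_{w_{3,0}}\uH_{s_1}=\uN_{w_{4,0}}+\uN_{w_{2,0}}$. In column $12$ this is the identity $XU-[2]V_2=\Omega+U$. When passing to the next period one obtains $U$ times the row of $w_{0,m}$, and uses $UV_m=V_{m+1}+V_{m-1}$.

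It remains to find the row $(f_y)$ of the shortest element. If $s$ is a descent of this element, then $\uH_s$ acts on its class by $v+v^{-1}$. So $f_y=0$ whenever the entry $(y,s)$ of Table \ref{Xi} is blank. The other entries are determined by the following instances of \eqref{mult}, where $\equiv$ means equality modulo lower cells.
\begin{itemize}
\item Type $G_2$, cell $\csh$. The unknowns are $f_5,f_9,f_{11}$. Columns $6$ and $10$ of $\uN_{w_{1,0}}\uH_{s_0}\equiv\uN_{w_{0,0}}$ give $f_9=[2]f_5$ and $[2](f_9+f_{11})=(1+X)f_5$.
\item Type $G_2$, cell $\cmin$. The unknowns are $f_6,f_{10}$. Column $12$ of $\uN_{w_{4,0}}\uH_{s_2}\equiv\uN_{w_{3,0}}$ gives $[2]([3]+X-1)(f_{10}-Uf_6)=0$.
\item Type $B_2$, cell $\cmin$. The unknowns are $f_3,f_{3'}$. Column $4'$ of $\uN_{w_{3,0}}\uH_{s_2}\equiv\uN_{w_{1,0}}$ gives $[2]X(f_3-f_{3'})=0$.
\item Type $B_2$, cell $\csh$. The unknowns are $f_1,f_3,f_{3'},f_4$. From $\uN_0\uH_{s_1}=0$ we get $f_4=[2]f_3$ and $f_{3'}=\chi_1f_1$. Column $3$ of $\uN_{020}\uH_{s_1}\equiv0$ then gives $([3]-1)(f_3-\delta f_1)=0$.
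\end{itemize}
So in each case the true table is $g$ times the printed one, where $g$ is $f_5$, $f_6$, $f_3$ or $f_1$, respectively. Since the shortest element is good, $g$ is the character of a nonzero module.

Over $\CC$, the nonzero entries of column $1$ are irreducible characters, by (E3). Thus $g$ is irreducible, and so is $Ug$, or $\chi_2g$ in the last case. This forces $g$ to have dimension one. The Hilbert series of $H^0(O',\cO)$ is given by Weyl's formula, and so the degree of $\overline O$ does not depend on the field. By the remarks before Lemma \ref{support}, $g$ has dimension one over $\kk$ too. Finally $g$ occurs in column $1$, which is self-dual by (E3). So $g$ has degree $0$. Hence $g=1$, or possibly $g=\delta$ in the last case.
\end{proof}

For the rest of this section we fix $w=w's$ in $\cc\cap\Lambda$, and make the following assumption.
\begin{equation}\label{hyp}
\text{Every element of $\Lambda$ that is shorter than $w$ is good.}
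\end{equation}
By \eqref{abound}, the coefficients $a_z$ of $\pN_w$ are integers, and so $P_w$ is an exotic sheaf. (The analogous reduction for constructible sheaves is used in \cite{Wi}.) Let $K$ be the image of the nonzero map $\Delta_w\to P_w$. It has simple head $L_w$. Let $Q$ be its radical, and set $C=P_w/K$. All composition factors of $Q$ and $C$ have the form $L_z\la j\ra$ with $z<w$.

\begin{lemma}\label{layers}
The socle of $Q$ and the head of $C$ are both isomorphic to $\bigoplus_zL_z^{\oplus a_z}$. All other composition factors $L_z\la j\ra$ have $j<0$ in the case of $Q$, and $j>0$ in the case of $C$.
\end{lemma}

\begin{proof}
For $z<w$ we have $L_z=P_z$. So by (E2), both $\Hom(L_z\la j\ra,P_w)$ and $\Hom(P_w,L_z\la j\ra)$ have dimension $a_z$ for $j=0$ and vanish otherwise. Moreover $\Ext^1(L_z,L_{z'}\la j\ra)=0$ for $z,z'<w$ unless $j=1$. It follows that the radical layers of $C$ have twists $0,1,2,\ldots$, and that the socle layers of $Q$ have twists $0,-1,-2,\ldots$.

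Every map $P_w\to L_z$ kills $K$, and this gives the head of $C$. Every map $L_z\to P_w$ lands in $K$. Otherwise it would map non-trivially to the head of $C$, and $L_z$ would be a summand of the indecomposable object $P_w$. Since $z\neq w$, the map lands in $Q$, and this gives the socle of $Q$.
\end{proof}

\begin{lemma}\label{samecell}
Both $Q$ and $C$ are supported on $\overline O\setminus O$. In particular $a_z=0$ for $z\in\cc$, and $\ch_y(L_w)=\ch_y(\uN_w)$.
\end{lemma}

\begin{proof}
We have $\ch_y(P_w)=\ch_y(\uN_w)+\sum_{z\in\cc}a_z\ch_y(\uN_z)$, and $L_z$ occurs $2a_z$ times in $P_w$. So if $a_z\neq0$, then $\ch_y(\uN_w)-\ch_y(\uN_z)$ is the character of a graded $R$-module for every $y$. By \eqref{abound}, $z$ is one of the elements of Lemma \ref{edges}, and we go through them.

For $w=w_{0,m+1}$ and $z=w_{0,m-1}$, one of the differences is $V_{m+1}-V_{m-1}$. These two modules are simple by Lemma \ref{range}. For the pair $w_{2,m},w_{0,m}$ in the cell $\csh$ of type $G_2$, column $11$ gives $V_m([2]-U)$, which is negative in degree $0$. In the cell $\csh$ of type $B_2$ we find $\chi_{m+2}-\chi_{m-2}$ for the pair $z_{2m+2},z_{2m}$, and $\pm(\delta-1)$ for the pair $020,z_1$. In every other case there is a column that is nonzero for $z$ and zero for $w$. None of these differences is the character of a module, and so $a_z=0$ for all $z\in\cc$.

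Thus $\ch_y(P_w)=\ch_y(\uN_w)$. Each row for $\cc$ has a nonzero entry in a column where all rows for $\cc$ are concentrated in degree $0$. So $P_w$ has no composition factor $L_z\la j\ra$ with $z\in\cc$ and $j\ne0$ either. The Lemma now follows from Lemma \ref{support}.
\end{proof}

Let us call $w$ \emph{large} if $z<w'$ for some $z$ in a cell lower than $\cc$. If $w$ is not large, then it is good by \eqref{abound} and Lemma \ref{samecell}. In type $B_2$ a large element has length at least $6$. In type $G_2$ a large element is longer than all the elements $w_{i,0}$ of its cell. For $\cmin$ this holds because $\ell(t_\rho)=16$, and for $\csh$ because $01212010\not<012120121$.

\begin{theorem}\label{fibres}
Suppose that \eqref{hyp} holds and that $w$ is large. Then $(L_w)_y$ is isomorphic, as a graded $G_x$-module, to the corresponding entry of Table \ref{G2} or Table \ref{B2}.
\end{theorem}

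\begin{proof}
On a module concentrated in degree $0$ the unipotent radical acts trivially. By Lemma \ref{range} the $R$-modules that occur are semisimple. So such entries are determined by their characters.

In type $B_2$ this leaves only the entry $\chi_m\Sigma$ for $w=z_{2m+1}$, where $m\ge2$. By \eqref{monad} it is the cohomology of $\chi_{m-2}\la1\ra\to X\otimes\chi_{m-1}\to\chi_{m-2}\la-1\ra$. Hence $x$ acts on it as on the $\chi_m$-isotypic part of the middle term, that is, isomorphically from degree $-1$ to degree $1$. The rest of the unipotent radical has weights $t^{\pm2}$, and so it acts trivially. This gives $\chi_m\Sigma$.

\medskip
Now let $G$ be of type $G_2$. The six elements $w_{i,0}$ are good, by \eqref{hyp} and Lemma \ref{range}. We first determine $F(i,y)=(L_{w_{i,0}})_y$, using the decompositions of the objects $\Theta_sL_{w_{i,0}}$ given by \eqref{mult}.

Let $\cc=\csh$. The nilradical of the centralizer is $\kk x$ in degree $2$ and $U$ in degree $3$. So a module in degrees $-1,0,1$ is determined by the actions of $R$ and $x$. The object $\Theta_0L_{w_{1,0}}$ is exotic and its component $10$ is zero. Hence \eqref{monad} is an exact sequence
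\[
0\to F(1,10)\la1\ra\to\kk\oplus X\to F(1,10)\la-1\ra\to0 .
\]
Since $x^2$ is nonzero on $X$, the element $x$ is nonzero on $F(1,10)$. Therefore $F(1,10)=U\oplus\Sigma$.

If $M_y=0$, then \eqref{monad} identifies $(\Theta_sM)_y$ with the middle term. This gives $F(1,10)=F(0,9)\oplus F(0,11)$, and so $F(0,9)=\Sigma$. Together with the Krull-Schmidt theorem, it then gives in turn
\[
F(1,8),\quad F(2,7),\ F(2,9),\ F(2,11),\quad F(3,8),\ F(3,10),\quad F(4,9),\quad F(5,6),\ F(5,9)
\]
as in the table, and also $F(5,11)=F(3,12)$. Three entries remain. By \eqref{monad}, applied to $\Theta_0L_{w_{3,0}}$, to $\Theta_2L_{w_{1,0}}$ and to $\Theta_1L_{w_{4,0}}=L_{w_{3,0}}$, they are the cohomologies of
\begin{align}
F(5,10):&\quad \Sigma\la1\ra\to\kk\oplus\kk\oplus X\to\Sigma\la-1\ra,\notag\\
F(2,12):&\quad U\la1\ra\to X\to U\la-1\ra,\notag\\
F(3,12):&\quad V_2\la1\ra\to X\otimes U\to V_2\la-1\ra.\label{tangent}
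\end{align}
In the first complex the $U$-isotypic part of $X$ survives, and $x$ is nonzero on it. So $F(5,10)=\kk\oplus(U\otimes\Sigma)$. In the other two complexes the maps are unique up to scalars, because the parts of $X$ in degrees $1$ and $-1$ are $U$ and $X/U^\perp$. Hence $F(2,12)=U^\perp/U=S^2\Sigma$. For \eqref{tangent}, consider the product $X\otimes U\to\bigwedge^2X=\mathfrak{so}_7$. Its kernel is $S^2U$, and it carries the kernel of the second map onto $\kk h_\theta\oplus\fn$. Hence $F(3,12)=\Omega$.

Let $\cc=\cmin$. Here $F(5,11)=F(4,12)$, and $F(2,12)\oplus F(4,12)$ is the cohomology of a complex \eqref{tangent}, coming from $\Theta_1L_{w_{3,0}}$. The element $x$ is a long root vector of $\mathfrak{so}_7=\fg\oplus X$. So the same argument identifies this cohomology with $[\mathfrak{so}_7,x]\la-1\ra=\Omega\oplus U$. Therefore $F(4,12)=\Omega$.

\medskip
Finally let $w=w_{i,m}$ in either cell. Since $G_x$ is connected, a simple equivariant $A_x$-module is a multiple of one simple $A_x$-module. Each $F(j)=\bigoplus_yF(j,y)$ has a component of dimension one, and so it is simple over $A_x$. The number of simple $A_x$-modules is the rank of the Grothendieck group of the Springer fibre of $x$. By \cite[\S7]{BMR} this is the sum of its Betti numbers. It equals $|W_f|/2=6$, because $x$ is regular in a Levi subalgebra of semisimple rank one. So $F(0),\ldots,F(5)$ are all the simple $A_x$-modules. Comparing characters, we see that $\bigoplus_y(L_w)_y$ is the tensor product of $F(i)$ with a multiplicity space of character $V_m$. This space is the module $V_m$, and the proof is complete.
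\end{proof}

\section{Tilting characters in the lowest $p^2$-alcove}\label{final}

We now extend the description of $L_w$ from $O$ to the punctured cone $\cN^\times=\cN\setminus\{0\}$. Suppose that \eqref{hyp} holds and that $w$ is large. Let $\cF_y$ be the $G'$-equivariant bundle on $O'$ that corresponds to the entry $(w,y)$ of the tables, as in section \ref{minimal}. By Lemma \ref{range}, it is a direct sum of bundles to which Theorem \ref{vanishing} applies. It is pure, except possibly in columns $11$ and $12$ of type $G_2$.

\begin{lemma}\label{punctured}
Over $\cN^\times$ we have $e_yL_w\cong\varphi_*\cF_y\{-c\}$.
\end{lemma}

\begin{proof}
Over $O$ this is Theorem \ref{fibres}, and so we may assume that $O=\Osh$. By perversity and Lemma \ref{head}, the restriction of $eL_w$ to $\cN^\times$ is $\mathcal G\{-c\}$, for a sheaf $\mathcal G$ that has no sections supported on $\Omin$. Let $j$ be the inclusion of the complement of $\Omin$ in $\cN^\times$. Since $O'$ is smooth and $\Omin$ has codimension $2$ in $O'$, we have $j_*j^*\mathcal G=\bigoplus_y\varphi_*\cF_y$, where $j_*$ is not derived. This is an $A$-module containing $\mathcal G$, and $(j_*j^*\mathcal G)[-c]$ is perverse. Hence $(j_*j^*\mathcal G/\mathcal G)[-c-1]$ is a perverse subobject of the simple object $\mathcal G[-c]$. It is supported on $\Omin$, and so it is zero.
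\end{proof}

\begin{lemma}\label{step}
Let $w=w's$ be an element of $\Lambda$ that lies in a wall cell. If \eqref{hyp} holds, then $w$ is good.
\end{lemma}

\begin{proof}
We may assume that $w$ is large. By Lemma \ref{layers} we must show that $Q=0$. By Lemma \ref{samecell}, $Q$ is supported on $\overline O\setminus O$. Suppose that its support is $\overline{O_1}$, where $O_1$ has codimension $2c_1$. Since $K$ has simple head $L_w$, Lemma \ref{head} applies to $K$ and $O_1$. So the sequence $0\to Q\to K\to L_w\to0$ gives maps
\begin{equation}\label{surj}
\cH^{c_1-1}(e_yL_w)\longrightarrow\cH^{c_1}(e_yQ)
\end{equation}
that are surjective along $O_1$.

\medskip
Suppose first that $O_1=\Omin$. Then $O=\Osh$ and $c_1=c+1$. Over $\cN^\times$, the object $Q$ has a simple quotient $L_z\la j\ra$ with $z\in\cmin$, and $j\le0$ by Lemma \ref{layers}. By the tables, we can choose $y$ such that $(L_z)_y$ is nonzero and concentrated in degree $0$, and such that $\cF_y$ is pure. By \eqref{surj} and Lemma \ref{punctured}, the fibre of $\varphi_*\cF_y$ at a point $x_1\in\Omin$ maps onto $(L_z)_y\la j-1\ra$, which lies in negative degree. But $x_1$ is the only point of $O'$ over $x_1$, and the cotangent space of $O'$ at $x_1$ has degrees $0,1,2$. Since $\cF_y$ is pure, the fibre of $\varphi_*\cF_y$ at $x_1$ lies in non-negative degrees. This is a contradiction.

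\medskip
Suppose next that $O_1=\{0\}$, so that $c_1=n$. By Lemma \ref{layers}, $Q$ contains an object $L_z$ without twist, with $z$ in the lowest cell. The $A$-module $\cH^n(eL_z)$ is simple. Since $e_yL_z$ is perverse and supported at $0$, the character of $\cH^n(e_yL_z)$ is determined by the class $\uN_z$, and so it is the same as over $\CC$.

We claim that it is concentrated in degree $-n$. Over $\CC$, the algebra $A$ is non-negatively graded, by (E4) and the degree bound for Kazhdan-Lusztig polynomials. So a simple graded module lies in a single degree. By Table \ref{Xi}, the class of $e_yL_z$ is a combination, with coefficients in $\mathbb Z[X,Y]$, of direct images of bar invariant classes. So it is self-dual, by (E3). The dual of the skyscraper sheaf $\kk\{-n\}$ is $\kk\{-n\}$, and the claim follows.

Hence $\cH^n(e_yQ)$ is nonzero in degree $-n$ for some $y$. By \eqref{surj}, the same is true for $\cH^{n-1}(e_yL_w)$. Since $e_yL_w$ is perverse, this module embeds in $H^{n-1}(\cN^\times,e_yL_w)$. By Lemma \ref{punctured} we have
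\[
H^{n-1}(\cN^\times,e_yL_w)=H^{d-1}(O',\cF_y)\la-c\ra .
\]
So $H^{d-1}(O',\cF_y)$ is nonzero in degree $c-n=-d$. This contradicts Theorem \ref{vanishing}.
\end{proof}

We can now prove Andersen's conjecture for our two groups.

\begin{theorem}\label{main}
Let $G$ be simply connected of type $B_2$ with $p\ge5$, or of type $G_2$ with $p\ge7$. Then $\pN_w=\uN_w$ for all $w\in\Lambda$, and
\[
\ch T(\lambda)=\ch T_q(\lambda)
\]
for every dominant weight $\lambda$ with $\la\lambda+\rho,\alpha_0^\vee\ra<p^2$.
\end{theorem}

\begin{proof}
We prove the first statement by induction on the length of $w$. Outside the wall cells it is Lemma \ref{known}. The shortest element of a wall cell is good, and for the other elements of the wall cells the induction step is Lemma \ref{step}.

Now let $\lambda$ be as in the Theorem. It lies in the lower closure of the alcove of some $w\in\Lambda$. Translation from the block of $\lambda$ to the principal block sends $T(\lambda)$ to $T(w\cdot0)$, see \cite[II.E.11]{Ja}. In the same way it sends $T_q(\lambda)$ to $T_q(w\cdot0)$, see \cite[\S7]{So1}. It induces the same injective map on characters in both cases, and so the second statement follows from the first.
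\end{proof}

As an application, consider $X^{\otimes r}$. Its dominant weights lie in the lowest $p^2$-alcove if $r+3<p^2$ in type $B_2$, and if $2r+5<p^2$ in type $G_2$. For these $r$, the multiplicities of its indecomposable summands are therefore the same as for the quantum group, and they are computed by Soergel's algorithm. They are the dimensions of the simple modules of $\End_G(X^{\otimes r})$. In type $B_2$ this algebra is a quotient of the Brauer algebra with parameter $-4$.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Ac} P. Achar, \emph{On exotic and perverse-coherent sheaves}, in: Representations of reductive groups, Progr. Math. 312, Birkh\"auser, 2015.

\bibitem{AHR} P. Achar, W. Hardesty, S. Riche, \emph{On the Humphreys conjecture on support varieties of tilting modules}, Transform. Groups 24 (2019).

\bibitem{AMRW} P. Achar, S. Makisumi, S. Riche, G. Williamson, \emph{Koszul duality for Kac-Moody groups and characters of tilting modules}, J. Amer. Math. Soc. 32 (2019).

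\bibitem{An} H. H. Andersen, \emph{Filtrations and tilting modules}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem{AB} D. Arinkin, R. Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).

\bibitem{BNPS} C. Bendel, D. Nakano, C. Pillen, P. Sobaje, \emph{On Donkin's tilting module conjecture I: Lowering the prime}, Represent. Theory 26 (2022).

\bibitem{B1} R. Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves}, Invent. Math. 166 (2006).

\bibitem{B2} R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem{BM} R. Bezrukavnikov, I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

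\bibitem{BK} R. Brylinski, B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994).

\bibitem{Do} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993).

\bibitem{EH} B. Elias, A. Hazi, \emph{Matrix recursion for exotic realizations}, arXiv:2612.14064.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Je} J. G. Jensen, \emph{On the character of some modular indecomposable tilting modules for $SL_3$}, J. Algebra 232 (2000).

\bibitem{LJe} L. T. Jensen, \emph{Correction of the Lusztig-Williamson billiards conjecture}, preprint, 2021.

\bibitem{JW} L. T. Jensen, G. Williamson, \emph{The $p$-canonical basis for Hecke algebras}, in: Categorification and higher representation theory, Contemp. Math. 683, 2017.

\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

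\bibitem{LS} T. Levasseur, S. P. Smith, \emph{Primitive ideals and nilpotent orbits in type $G_2$}, J. Algebra 114 (1988).

\bibitem{Lu} G. Lusztig, \emph{Cells in affine Weyl groups}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. 6, 1985.

\bibitem{MR1} C. Mautner, S. Riche, \emph{On the exotic t-structure in positive characteristic}, Int. Math. Res. Not. (2016).

\bibitem{MR2} C. Mautner, S. Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c-Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem{Pa} A. Parker, \emph{Some remarks on a result of Jensen and tilting modules for $SL_3(k)$ and $q$-$GL_3(k)$}, arXiv:0809.2249.

\bibitem{Ra} T. E. Rasmussen, \emph{Multiplicities of second cell tilting modules}, J. Algebra 288 (2005).

\bibitem{RW} S. Riche, G. Williamson, \emph{A simple character formula}, Ann. H. Lebesgue 4 (2021).

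\bibitem{So1} W. Soergel, \emph{Kazhdan-Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).

\bibitem{So2} W. Soergel, \emph{Character formulas for tilting modules over Kac-Moody algebras}, Represent. Theory 2 (1998).

\bibitem{Wi} G. Williamson, \emph{A reducible characteristic variety in type $A$}, in: Representations of reductive groups, Progr. Math. 312, Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
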